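\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\def\endproof{\hfill$\Box$\medskip}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\LL{{\bf L}}
\def\Gm{{\bf G}_m}
\def\cO{{\cal O}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\cW{{\cal W}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{Optimal Denominators in Equivariant Intersection Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper determines the denominators that are needed to pass from the
equivariant Chow groups of a proper action to the Chow groups of its
quotient. Let a linear algebraic group $G$ act properly on a scheme $X$,
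possibly singular, over a field of characteristic 0. Let $M=X/G$ and
$d=\dim M$. Edidin and Graham \cite{E-G} proved that a natural map
$$\pi^!:A_j(M)\rightarrow A^G_{j+\dim G}(X)$$
becomes an isomorphism over $\Q$. Write $e_j$ for the least common
multiple of the orders of the stabilizers over the generic points of the
subvarieties of $M$ of dimension at least $j$. Set $N=e_0$, and let
$i=d-j$ be the codimension. We prove the following.\\

(1) The cokernel of $\pi^!$ is killed by $e_je_{j+1}\cdots e_d$, and so
by $N^{i+1}$. This bound is optimal: for every possible sequence
$e_0,\ldots,e_d$ there is a smooth example in which the cokernel is
cyclic of exactly this order for all $0\le j\le d$
(Theorem \ref{main}).\\

(2) The kernel of $\pi^!$ is killed by $N^{4i+1}$. If the residual gerbes
of $[X/G]$ have rational points, it is killed by $e_{j+1}\cdots e_d$, and
that bound is again optimal (Theorem \ref{main}).\\

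(3) Let $P\rightarrow Y$ be a Severi-Brauer scheme over a smooth variety,
with a divisor class $H$ of prime degree $p$ on the fibers. Then,
$p$-locally, $p^iA^i(P)$ lies in the subring generated by $A^*(Y)$ and
$H$, whatever the index of $P$ (Theorem \ref{sb}). This is the main step
towards (1) and (2).

\medskip

The comparison theorems of Gillet \cite{Gi}, Vistoli \cite{Vi},
Edidin-Graham \cite{E-G} and Kresch \cite{Kr} have rational coefficients.
The usual method is to cover each stratum of the stack by a scheme and
divide by the degree of the cover. It is well suited to showing that
$\pi^!$ is an isomorphism once $N$ is inverted, and we claim no novelty
for that qualitative statement. However, the bounds it gives involve the
indices of the residual gerbes, which the stabilizers do not control. For
example, a product of $n$ generic quaternion algebras defines a
$\mu_2$-gerbe of index $2^n$. For Severi-Brauer varieties over a field,
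Karpenko \cite{Ka} and Baek \cite{Ba} estimate torsion in Chow groups by
means of $K$-theory. In general, passing through $K$-theory costs a factor
$(i-1)!$. The point of (1) is that neither indices nor factorials occur.

We prove (3) by induction on the index, working in the algebraic cobordism
of Levine and Morel \cite{L-M} with Vishik's integral Adams operation
\cite{V1}. Suppose the index is $p^m$. We construct varieties over which
the index drops to $p^{m-1}$, and whose cobordism classes give a power of
the element $v_m$ of the Lazard ring, modulo $p,v_1,\ldots,v_{m-1}$
(Proposition \ref{split}). The transfer along these varieties multiplies
by this class instead of by $p$. In codimension less than $p^m$ the
multiplication can be undone by a cohomology operation, and the higher
codimensions are supplied by Chern classes.

Several of the tools are borrowed. Division by $v_m$ through symmetric
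operations is due to Vishik (\cite{V2}, \cite{V3}), and was applied to
torsion in Chow groups by Sechin and Semenov \cite{S-S}.
Lemma \ref{morava} is a simple case of the operations of Petrov-Semenov
\cite{P-S} and Sechin (see \cite{S-S}). The use of cyclic powers to reach
$v_m$ is suggested by Rost's construction of norm varieties \cite{Ro1}.

We do not know the optimal bound for the kernel in general. In terms of
$N$ and $i$ it lies between $N^i$ and $N^{4i+1}$. We also do not treat
positive characteristic, higher Chow groups or operational Chow rings,
all of which are covered by the rational theorem of \cite{E-G}.

Section \ref{defs} sets up the comparison map and the operations.
Section \ref{gerbes} treats Severi-Brauer schemes and gerbes, and
Section \ref{quotients} treats general quotients. The appendix constructs
the splitting varieties and proves a lemma on stabilizers.

\section{Definitions and preliminary results}\label{defs}
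\subsection{Conventions}
We work with objects of finite type over a field $k$ of characteristic 0.
Varieties are integral. By a {\it quotient stack} we mean $\cX=[X/G]$,
where $G$ is a linear algebraic group acting properly on a separated
algebraic space $X$. Such a stack is a separated Deligne-Mumford stack. It
has a coarse moduli space $\pi:\cX\rightarrow M$, which is the geometric
quotient $X/G$ (\cite{K-M}). A stack that is proper and representable over
a quotient stack is again one. The {\it residual gerbe} at a point
$\eta\in M$ is the reduced fiber of $\pi$. It is {\it neutral} if it has a
$k(\eta)$-point.

Let $U$ be an open set in an $l$-dimensional representation of $G$, such
that $G$ acts freely on $U$ and the complement has large codimension. We
call $X\times^GU$ a {\it mixed space} for $\cX$, and write
$$A_j(\cX)=A^G_{j+\dim G}(X)=A_{j+l}(X\times^GU).$$
By \cite{E-G} this group depends only on $\cX$. It may be non-zero for
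negative $j$.

\subsection{The comparison map}
For a subvariety $W\subset M$, let $\cW=\pi^{-1}(W)_{red}$ and let $e(W)$
be the order of its geometric generic stabilizer. As in \cite{E-G}, set
$$\pi^![W]=e(W)[\cW].$$
On rational cycles this is the inverse of the pushforward $\pi_*$ of
\cite{Vi}. It therefore commutes, already on cycles, with pushforward by
proper representable morphisms. For the same reason
\begin{equation}\label{div}
\pi^!\dv_W(\rho)=e(W)\dv_{\cW}(\rho),\qquad \rho\in k(W)^*.
\end{equation}
Thus $\pi^!:A_j(M)\rightarrow A_j(\cX)$ is defined over $\Z$.

For any integer $j$, let $e_j=e_j(\cX)$ be the least common multiple of the
$e(W)$ with $\dim W\ge j$. Then $e_{j+1}$ divides $e_j$, and $e_j=1$ for
$j>\dim M$. For $j\le0$, the number $e_j$ is the least common multiple $N$
of the orders of all stabilizers. If $\cZ\rightarrow\cX$ is finite and
representable, then $e_j(\cZ)$ divides $e_j(\cX)$.

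\subsection{Algebraic cobordism}
Fix a prime $p$. From here to the end of Section \ref{gerbes}, and in the
appendix, all Chow groups and cobordism groups are tensored with
$\Z_{(p)}$.

Let $\Omega^*(Y)$ be the algebraic cobordism ring of a smooth
quasi-projective scheme $Y$. We use the following facts from \cite{L-M},
along with the localization sequence and the projective bundle formula.
The cobordism ring of any field of characteristic 0 is the Lazard ring
$\LL$, graded in degrees $\le0$. We have $\Omega^i(Y)=0$ for $i>\dim Y$.
There is a surjection $\Omega^*(Y)\rightarrow A^*(Y)$, written
$x\mapsto\bar x$, with kernel $\LL^{<0}\Omega^*(Y)$. Finally, let
$g:Y'\rightarrow Y$ be a projective morphism of smooth varieties with
generic fiber $Z$. The generalized degree formula says that
\begin{equation}\label{degree}
g_*(1)-[Z]\in\LL\cdot\Omega^{>0}(Y).
\end{equation}
In particular this difference is nilpotent.

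Write $+_F$ for the formal group law, $[p](t)$ for its $p$-series, and
$v_m$ for the coefficient of $t^{p^m}$ in $[p](t)$. For $m\ge1$ put
$$q=p^m,\qquad I(m)=(p,v_1,\ldots,v_{m-1}).$$
The ring $\LL/I(m)$ is a domain, and over it $[p](t)$ begins with the
non-zero term $v_mt^q$. Let $\theta=\theta_m:\LL\rightarrow\Z_{(p)}$
classify the Honda law, whose logarithm is $\sum_{a\ge0}t^{q^a}/p^a$. This
law is additive modulo terms of degree $\ge q$, and it satisfies
$[p](t)\equiv t^q$ modulo $p$. Hence $\theta(I(m))\subset(p)$.

\subsection{Operations}
An {\it operation} is a homomorphism $\Omega^a(Y)\rightarrow\Omega^b(Y)$
or $\Omega^a(Y)\rightarrow A^b(Y)$, given for all $Y$ and commuting with
pullback. We need three theorems of Vishik.\\

(V1) Operations correspond bijectively to families of homomorphisms on the
spaces $(\P^\infty)^l$, $l\ge0$, that commute with pullback by
permutations, partial diagonals, partial Segre maps, inclusions of a point
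in one factor, and projections (\cite[Theorem 5.1]{V1}). Recall that
$\Omega^*((\P^\infty)^l)=\LL[[z_1,\ldots,z_l]]$.\\

(V2) There is a natural graded $\LL$-algebra endomorphism $\psi$ of
$\Omega^*$, the $p$-th Adams operation, such that
$\psi(c_1(L))=c_1(L^{\otimes p})$ for line bundles $L$ (\cite{V1}).\\

(V3) Let $St:\Omega^*\rightarrow\Omega^*((t))$ be the natural ring
homomorphism that sends a first Chern class $z$ to
$\gamma(z)=z\prod_{c=1}^{p-1}(z+_F[c](t))$. There is a natural map
$\Phi:\Omega^*\rightarrow\Omega^*[t^{-1}]$ such that
\begin{equation}\label{phi}
x^p-St(x)-\frac{[p](t)}{t}\,\Phi(x)\in t\,\Omega^*[[t]].
\end{equation}
The coefficients of the negative powers of $t$ in $\Phi$ are additive
(\cite[Theorem 7.1 and Section 7]{V2}). (The map $\Phi$ extends to
$p$-local coefficients by the rule
$\Phi(\lambda x)=\lambda\Phi(x)+\frac{\lambda^p-\lambda}{p}x^p$.)

\begin{lemma}\label{adams}
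(1) If $x\in\Omega^i(Y)$, then $\overline{\psi(x)}=p^i\bar x$.

(2) $\psi$ commutes with every operation $\Omega^a\rightarrow\Omega^b$.

(3) Let $\iota$ be the inclusion of a smooth divisor, and let $z$ be the
first Chern class of its normal bundle. Then
$\psi(\iota_*x)=\iota_*\bigl(\frac{[p](z)}{z}\psi(x)\bigr)$.
\end{lemma}
Proof. On a product of projective spaces, $\psi$ is the pullback by the map
that raises all coordinates to the $p$-th power. So (1) and (2) hold there,
and by (V1) they hold everywhere. Part (3) is the Riemann-Roch formula for
a multiplicative operation and a closed embedding (see \cite{V1}).
\endproof

\begin{lemma}\label{morava}
Let $i<q$ and $x\in\Omega^i(Y)$, and let $u\in\LL$ be homogeneous. If
$ux\in\LL\cdot\Omega^{>i}(Y)$, then $\theta(u)\bar x=0$.
\end{lemma}
Proof. Given a series in $\LL[[z_1,\ldots,z_l]]$, apply $\theta$ to its
coefficients and keep the part of degree $i$ in the $z$'s. These maps
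commute with the pullbacks listed in (V1). For the Segre maps this is
because the Honda law is additive in degrees less than $q$. We obtain
operations $c:\Omega^a\rightarrow A^i$ for all $a$. By the uniqueness in
(V1), $c(ux)=\theta(u)\bar x$, while $c(u'x')=0$ for all $u'\in\LL$ and
$x'\in\Omega^{>i}(Y)$.
\endproof

\begin{lemma}\label{divide}
Let $1\le i<q$, and let $u\in\LL$ be homogeneous with $u\equiv v_m^h$
modulo $I(m)$, where $h\ge0$. There is an operation
$s:\Omega^{i-h(q-1)}\rightarrow\Omega^i$ such that
$\overline{s(ux)}=\bar x$ for all $Y$ and all $x\in\Omega^i(Y)$.
\end{lemma}
Proof. Let $J=(z_1,\ldots,z_l)$. By (V1) it is enough to find $s$ with the
following property. If $y\equiv u\xi$ modulo $J^{i+1}$, where
$\xi\in\Z_{(p)}[z_1,\ldots,z_l]$ is a form of degree $i$, then
$s(y)\equiv\xi$ modulo $J^{i+1}$. If $h=0$ then $u$ is a unit and we take
$s=u^{-1}$. So let $h\ge1$, and use induction on $h$.

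Put $\epsilon=\gamma'(0)=(p-1)!\,t^{p-1}+\cdots$. Modulo $J^{i+1}$ we have
$y^p\equiv0$ and $St(y)\equiv St(u)\epsilon^i\xi$. Multiplication by
$[p](t)/t$ is injective on $\LL((t))/t\LL[[t]]$. Comparing coefficients of
monomials in the $z$'s in (\ref{phi}), we find that
$\Phi(y)\equiv\varphi\xi$. Here $\varphi\in\LL[t^{-1}]$ is the unique
solution of
\begin{equation}\label{varphi}
\frac{[p](t)}{t}\,\varphi\equiv-St(u)\epsilon^i\pmod{t\LL[[t]]};
\end{equation}
the case $y=uz_1^i$ shows that a solution exists.

Now work modulo $I(m)$. Applying $St$ to the coefficients of $[p](z)$ gives
$\gamma\circ[p]\circ\gamma^{-1}$, which begins with $\epsilon^{1-q}v_mz^q$.
Hence $St(v_a)\equiv0$ for $a<m$, and $St(v_m)\equiv\epsilon^{1-q}v_m$. The
right side of (\ref{varphi}) therefore begins with a non-zero scalar times
$v_m^ht^{-b}$, where
$$b=(p-1)\bigl(h(q-1)-i\bigr)\ge0.$$
The series $[p](t)/t$ begins with $v_mt^{q-1}$, and $\LL/I(m)$ is a domain.
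So $\varphi$ begins with a non-zero scalar times $v_m^{h-1}t^{-b-q+1}$.

A unit multiple of the coefficient of $t^{-b-q+1}$ in $\Phi$ is thus an
operation $s_1$ such that $s_1(y)\equiv u_1\xi$ modulo $J^{i+1}$. The
element $u_1$ is homogeneous, independent of $y$, and congruent to
$v_m^{h-1}$ modulo $I(m)$. Compose $s_1$ with the operation attached to
$u_1$.
\endproof

\section{Cycles on Severi-Brauer schemes and gerbes}\label{gerbes}
\subsection{Severi-Brauer schemes}
Let $Y$ be a smooth quasi-projective variety, and let $f:P\rightarrow Y$
be a Severi-Brauer scheme of positive relative dimension. Let $L$ be a
line bundle on $P$ that has degree $p$ on the geometric fibers. Put
$H=c_1(L)$, and let $R\subset\Omega^*(P)$ be the subring generated by
$f^*\Omega^*(Y)$ and $H$.

\begin{thm}\label{sb}
We have $\psi(\Omega^*(P))\subset R$. Consequently
$$p^iA^i(P)\subset\sum_{a=0}^iH^a\cdot f^*A^{i-a}(Y).$$
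\end{thm}

The proof uses part (2) of the next proposition, which is proved in the
appendix. Part (1) will be used for kernels.

\begin{prop}\label{split}
Let $K$ be a field of characteristic 0, let $\alpha\in Br(K)$ satisfy
$p\alpha=0$, and let $m\ge1$.

(1) There is a smooth projective $K$-variety $Z$ such that $K(Z)$ splits
$\alpha$ and $\theta_m[Z]\in p^{m-1}\Z_{(p)}^*$.

(2) Let $I\subset\LL$ be the $\Z_{(p)}$-span of the classes of the smooth
projective $K$-varieties $Z$ for which the index of $\alpha_{K(Z)}$
divides $p^{m-1}$. Then $I$ contains a homogeneous element $u$ with
$u\equiv v_m^h$ modulo $I(m)$ for some $h\ge0$.
\end{prop}

Call a class $x\in\Omega^*(P)$ {\it good} if $\psi(x)\in R$. The good
classes form a graded $\LL$-subalgebra, and they stay good after base
change.

\begin{lemma}\label{good}
(1) An operation $\Omega^a\rightarrow\Omega^b$ takes good classes to good
classes.

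(2) Let $g:Y'\rightarrow Y$ be a projective morphism of smooth varieties.
If the pullback of $x$ to $P_{Y'}$ is good, then $g_*(1)\psi(x)\in R$. If
moreover $g$ is birational, then $x$ is good.

(3) If $D\subset Y$ is a smooth divisor, then good classes on $P_D$ push
forward to good classes on $P$.

(4) Let $E$ be a vector bundle on $P$ that restricts to a sum of copies of
$\cO(1)$ on each geometric fiber. Then the Chern classes of $E$ are good.
\end{lemma}
Proof. (1) Twisting $L$ by a line bundle from $Y$ does not change $R$, so we
may assume that $L$ is generated by sections. Then $R$ is the image of the
pullback along a map $P\rightarrow Y\times\P^n$, and so it is stable under
operations. Now use Lemma \ref{adams}(2).

(2) The pushforward along $P_{Y'}\rightarrow P$ takes the ring $R$ of
$P_{Y'}$ into the ring $R$ of $P$. The first claim follows from the
projection formula. If $g$ is birational, then $g_*(1)$ is a unit by
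(\ref{degree}).

(3) This follows from Lemma \ref{adams}(3), since the normal bundle of
$P_D$ comes from $D$.

(4) By the splitting principle, $\psi(c_a(E))=c_a(\psi^pE)$, where $\psi^p$
is the Adams operation on $K_0(P)$. The class $\psi^pE$ is an integral
polynomial of weight $p$ in the exterior powers of $E$. Each monomial
restricts to a sum of copies of $\cO(p)$ on the geometric fibers, so it has
the form $L\otimes f^*E'$. The Chern classes of such a bundle lie in $R$.
\endproof

Proof of Theorem \ref{sb}. The second statement follows from the first by
Lemma \ref{adams}(1). Let $K=k(Y)$, and let $\alpha$ be the Brauer class of
$P_K$. The existence of $L$ gives $p\alpha=0$, so the index $r_0$ of
$\alpha$ is a power of $p$. We prove the theorem for all $P$ such that
$r_0$ divides $p^m$. The induction is on $m\ge0$ and, for fixed $m$, on
$\dim Y$.

\medskip

{\em Step 1. If $i<p^m$, every class in $A^i(P)$ lifts to a good class.}
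This is clear for $i=0$, so let $i\ge1$, and hence $m\ge1$. Let
$x\in\Omega^i(P)$. Take $u=\sum n_a[Z_a]$ as in Proposition \ref{split}(2).
Choose smooth varieties $Y_a$ and projective maps $g_a:Y_a\rightarrow Y$
with generic fibers $Z_a$. By induction on $m$, every class on $P_{Y_a}$ is
good. Lemma \ref{good}(2) then gives
$$u'\psi(x)\in R,\qquad\mbox{where }u'=\sum n_ag_{a*}(1).$$
By (\ref{degree}), $u'-u$ is nilpotent, so some power $u^n$ is a multiple of
$u'$ in $\Omega^*(Y)$. Hence $u^nx$ is good. Let $s$ be the operation that
Lemma \ref{divide} attaches to $u^n$. Then $s(u^nx)$ lifts $\bar x$, and it
is good by Lemma \ref{good}(1).

\medskip

{\em Step 2. The generic fiber.}
Write $P_K=\P(V_0^{\oplus n})$, where $V_0$ is an $\alpha$-twisted vector
space of dimension $r_0$. Then $E=V_0\otimes\cO(1)$ is a vector bundle on
$P_K$. The last projection $V_0^{\oplus n}\rightarrow V_0$ gives a
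$K$-point of a twisted Grassmann bundle associated with $P$, and this
bundle is projective over $Y$. By Lemma \ref{good}(2) we may replace $Y$ by
a smooth projective birational modification. We may therefore assume that
$E$ extends to a bundle on $P$ as in Lemma \ref{good}(4).

The same projection gives a section of $E$ over $P_K$, with zero scheme
$P'=\P(V_0^{\oplus n-1})$. The complement of $P'$ is a vector bundle over
$\P(V_0)$, which has dimension $r_0-1$. So for $i\ge r_0$ every class in
$A^i(P_K)$ is pushed forward from $P'$. Also, $P_K-\P(V_0)$ is a vector
bundle with zero section $P'$, so the restriction
$A^*(P_K)\rightarrow A^*(P')$ is onto. It follows that
$$A^i(P_K)=c_{r_0}(E)\cdot A^{i-r_0}(P_K)\qquad\mbox{for }i\ge r_0.$$
By Step 1 and Lemma \ref{good}(4), the good classes map onto $A^*(P_K)$.

Let $C$ be the quotient of $\varinjlim\Omega^*(P_{Y^0})$ by the image of
the good classes, where $Y^0$ runs over the dense open sets of $Y$. We have
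shown that $C=\LL^{<0}C$. Since $C$ vanishes in degrees above $\dim P$,
descending induction on the degree gives $C=0$.

\medskip

{\em Step 3. Classes supported over a divisor.}
By Step 2 it remains to treat a class $x$ that vanishes over a dense open
set $Y^0$. After a further modification, $Y-Y^0$ is a union of smooth
irreducible divisors $D_a$. By localization, $x$ is a sum of classes pushed
forward from the $P_{D_a}$. The bundle $E$ restricts to $P_{D_a}$, so the
index of $P_{D_a}$ at the generic point of $D_a$ divides $r_0$. By
induction on the dimension, all classes on $P_{D_a}$ are good. Hence $x$ is
good by Lemma \ref{good}(3).
\endproof

\subsection{Gerbes}
Let $\cG=[X/G]$ be a quotient stack. Suppose that $G$ has a central subgroup
$\mu_p$ that acts trivially on $X$, and put $\bar G=G/\mu_p$. We call
$$\tau:\cG=[X/G]\rightarrow\cY=[X/\bar G]$$
an {\it elementary gerbe}. The two stacks have the same coarse space, and
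\begin{equation}\label{gerbemap}
\pi^!_{\cG}=p\,\tau^*\pi^!_{\cY},\qquad
e_j(\cG)=p\,e_j(\cY)\quad\mbox{for }j\le\dim\cY.
\end{equation}

\begin{prop}\label{gerbe}
Let $\tau:\cG\rightarrow\cY$ be an elementary gerbe, and let
$i=\dim\cY-j\ge0$.

(1) The cokernel of $\tau^*:A_j(\cY)\rightarrow A_j(\cG)$ is killed by
$p^i$.

(2) If $\cY$ is smooth and connected and $i\ge1$, the kernel is killed by
$p^{3i-1}$.
\end{prop}
Proof. Let $Y=X\times^{\bar G}U$ be a mixed space for $\cY$, with
$\dim U=l$. Let $V$ be a representation of $G$, of large dimension $r$, on
which $\mu_p$ acts with weight one. (Take a multiple of the weight one part
of a suitable tensor power of a faithful representation.) Then
$P=(X\times U\times\P(V))/\bar G$ is a Severi-Brauer scheme over $Y$, whose
Brauer class does not depend on $V$. The bundle $\cO(p)$ descends to a line
bundle $L$ on $P$. The complement of the zero section in $L^{-1}$ is
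$(X\times U\times(V-0))/G$, which is a mixed space for $\cG$. Therefore
\begin{equation}\label{model}
A_j(\cG)=A_{j+l+r-1}(P)\,/\,H\cap A_{j+l+r}(P),
\end{equation}
and $\tau^*$ is induced by pullback along $f:P\rightarrow Y$.

(1) By Chow's lemma, resolution of singularities and Noetherian induction,
$Y$ has an envelope $\coprod Y_a\rightarrow Y$ in which the $Y_a$ are smooth
quasi-projective varieties of dimension at most $\dim Y$. Every class in
$A_{j+l+r-1}(P)$ is a sum of classes pushed forward from the $P_{Y_a}$, and
these classes have codimension at most $i$. Apply Theorem \ref{sb} to each
of them, push forward, and use (\ref{model}).

(2) Let $\beta\in A^i(Y)$ be in the kernel. Then $f^*\beta$ is a multiple of
$H$ for every $V$ of large dimension. Pullback to a smooth proper birational
modification of $Y$ is injective on Chow groups, so we may assume that $Y$
is a smooth quasi-projective variety. Apply Proposition \ref{split}(1) over
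$k(Y)$ with $m=i$, noting that $i<p^m$. Choose a projective map
$g:Y'\rightarrow Y$ from a smooth variety, with generic fiber $Z$. Then
choose $V$ with $r>\dim Y'$.

Lift $\beta$ to $b\in\Omega^i(Y)$, and write
$$f^*b=Hx+\sum u_ax_a,\qquad u_a\in\LL^{<0},$$
with all terms homogeneous. By Theorem \ref{sb} there are homogeneous
classes $y_a$ on $Y$ such that $\psi(x_a)\equiv f^*y_a$ modulo $H$. The
class $\psi(H)=[p](H)$ is a multiple of $H$. Hence
$y=\psi(b)-\sum u_ay_a\in\Omega^i(Y)$ satisfies
$$f^*y\in H\cdot\Omega^*(P),\qquad\bar y=p^i\beta.$$

The Brauer class of $P_{Y'}$ is generically trivial and $Y'$ is smooth, so
$P_{Y'}$ is the projective bundle of a vector bundle. Thus
$\Omega^*(P_{Y'})$ is the quotient of $\Omega^*(Y')[t]$ by one homogeneous
relation of degree $r$, where $t=c_1(\cO(1))$. Write
$L=\cO(p)\otimes L_0^{-1}$ on $P_{Y'}$, with $L_0$ a line bundle on $Y'$.
Since $\Omega^r(Y')=0$, there is an $\LL$-algebra homomorphism
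$$\Omega^*(P_{Y'})\rightarrow\Omega^*(Y')$$
that equals $\psi$ on $\Omega^*(Y')$ and sends $t$ to $c_1(L_0)$. It sends
$H=[p](t)-_Fc_1(L_0)$ to zero. Applying it to the pullback of $f^*y$ gives
$g^*\psi(y)=0$.

It follows that $g_*(1)\psi(y)=0$. By (\ref{degree}), $[Z]\psi(y)$ lies in
$\LL\cdot\Omega^{>i}(Y)$. Lemmas \ref{morava} and \ref{adams}(1) give
$\theta[Z]\,p^{2i}\beta=0$. Since $\theta[Z]$ is $p^{i-1}$ times a unit,
$p^{3i-1}\beta=0$.
\endproof

\section{Integral Chow groups of quotients}\label{quotients}
\subsection{The comparison theorem}
The statements in this section have integer coefficients.

\begin{thm}\label{main}
Let $G$ act properly on $X$, with quotient $M$ of dimension $d$, and let
$\cX=[X/G]$. Let $j\le d$ be any integer and put $i=d-j$. Then the map
$\pi^!:A_j(M)\rightarrow A_j(\cX)$ has the following properties.\\

(1) Its cokernel is killed by $e_je_{j+1}\cdots e_d$, and hence by
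$N^{i+1}$.\\

(2) Its kernel is killed by $N^{4i+1}$. If all residual gerbes are neutral,
the kernel is killed by $e_{j+1}\cdots e_d$.
\end{thm}

{\bf Remarks.} (1) The numbers $e_j\cdots e_d$ and $e_{j+1}\cdots e_d$ are
both attained; see Section \ref{examples}.

(2) For $j<0$ the cokernel is the whole of $A_j(\cX)$, so the theorem bounds
the torsion in the equivariant Chow groups of negative dimension.

(3) It is natural to ask whether $e_{j+1}\cdots e_d$ always kills the
kernel. We have not been able to decide this.

\begin{cor}\label{denoms}
(1) If $M$ is complete, then the degree of every class in $A_0(\cX)$ lies in
$\frac{1}{e_0e_1\cdots e_d}\Z$.

(2) Let $X$ be smooth and $M$ irreducible. Consider a product of classes of
subvarieties, of total codimension $i$, in the intersection ring
$A_*(M)_{\Q}$. It becomes the class of an integral cycle after
multiplication by $e_{d-i}\cdots e_{d-1}$, which divides $N^i$.
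\end{cor}
Proof of Corollary \ref{denoms}. Part (1) follows from
Theorem \ref{main}(1), because $\pi^!$ preserves degrees. In (2), the ring
structure is transported from $A_*(\cX)_{\Q}$ by the map $e_d^{-1}\pi^!$.
This map takes the class of a subvariety $W$ to an integral class, because
$e_d$ divides $e(W)$. The product is therefore integral on $\cX$, and
Theorem \ref{main}(1) applies to it.
\endproof

Proof of part (1) of Theorem \ref{main}. It is enough to prove the
statement after localizing at each prime $p$. Write $C(\cX)$ for the
localized cokernel, and put $D(\cX)=\prod_{n\ge j}e_n(\cX)$. If
$\cZ\rightarrow\cX$ is finite and representable, then $D(\cZ)$ divides
$D(\cX)$, and pushforward induces a map $C(\cZ)\rightarrow C(\cX)$. We use
induction on $d$.

Suppose first that $\cX$ is integral, with trivial generic stabilizer. Then
$\pi$ is an isomorphism outside a closed substack $\cS$ of smaller
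dimension. By localization $C(\cS)\rightarrow C(\cX)$ is onto, so $D(\cX)$
kills $C(\cX)$.

Next let $\cG\rightarrow\cY$ be an elementary gerbe of dimension at most $d$,
and put $i'=\dim\cY-j$. We may assume that $i'\ge0$. If $D(\cY)$ kills
$C(\cY)$, then Proposition \ref{gerbe}(1) and (\ref{gerbemap}) show that
$C(\cG)$ is killed by $p^{i'+1}D(\cY)=D(\cG)$.

In general, apply Lemma \ref{tower} of the appendix to each irreducible
component of $\cX_{red}$. We obtain finite representable maps
$\cZ_s\rightarrow\cX$. By the two cases above, $D(\cZ_s)$ kills $C(\cZ_s)$.
Remove from $\cX$ a closed substack $\cS$ of smaller dimension, so that the
components become disjoint and each $\cZ_s$ becomes finite \'etale over its
component. The degrees of these covers are prime to $p$. By localization,
$$C(\cS)\oplus\bigoplus_sC(\cZ_s)\rightarrow C(\cX)$$
is onto. Each summand on the left is killed by $D(\cX)$.
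\endproof

Proof of part (2) of Theorem \ref{main}.

{\em Step 1. Neutral residual gerbes.}
Let $T=X\times^GU$ be a mixed space, with $\dim U=l$. For $\eta\in M$, let
$T_\eta$ be the reduced fiber of $T$ over $\eta$, and let $e(\eta)$ be the
order of the stabilizer. A $k(\eta)$-point of the residual gerbe gives a
finite \'etale cover $U_\eta\rightarrow T_\eta$ of degree $e(\eta)$. Here
$U_\eta$ is an open set of $\A^l_{k(\eta)}$ whose complement has large
codimension.

Consider the part $C_2\rightarrow C_1\rightarrow C_0$ of the Gersten complex
of $T$, where
$$C_a=\bigoplus_{\dim x=j+l+a}K_a(k(x)).$$
Let $C_a^{\le n}$ be the sum over those $x$ whose image in $M$ has dimension
at most $n$. Note that $C_1^{\le j}=0$. The $n$-th graded piece of this
filtration is the sum of the Gersten complexes of the $T_\eta$ with
$\dim\eta=n$, with the middle term in codimension $n-j-1$.

If $n>j+1$, the corresponding complex of $U_\eta$ is exact in the middle, by
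homotopy invariance \cite{Ro}. By transfer, the middle homology for $T_\eta$
is then killed by $e(\eta)$, and hence by $e_n$. If $n=j+1$, the cycles in
the middle term are the units on $T_\eta$, which form the group
$k(\eta)^*$.

Let $\beta$ be a $j$-cycle on $M$ such that $\pi^!\beta=\dv(\rho)$ with
$\rho\in C_1^{\le n}$. The cycle $\pi^!\beta$ lies in $C_0^{\le j}$. So for
$n>j$ the image of $\rho$ in the $n$-th graded piece is a cycle. If $n>j+1$,
we can subtract a boundary from $e_n\rho$ and write
$\pi^!(e_n\beta)=\dv(\rho')$ with $\rho'\in C_1^{\le n-1}$.

If $j=d$ then $C_1=0$ and $\beta=0$. Otherwise we start from $n=d$ and arrive
at an equality of cycles
$$\pi^!(e_{j+2}\cdots e_d\,\beta)=\sum_{\dim W=j+1}\dv_{\cW}(\rho_W),
\qquad\rho_W\in k(W)^*.$$
Multiply by $e_{j+1}$ and use (\ref{div}). Since $\pi^!$ is injective on
cycles, $e_{j+1}\cdots e_d\,\beta$ is rationally equivalent to zero on $M$.

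\medskip

For the rest of the proof we localize at a prime $p$. We may assume that
$\cX$ is reduced.

\medskip

{\em Step 2. Smooth covers.}
Let $\cX'\subset\cX$ be a closed integral substack. We claim that there is
an integral stack $\cY$ with a proper representable map
$\cY\rightarrow\cX'$, generically finite of degree prime to $p$, such that
$N^{3i}$ kills the kernel of $\pi^!_{\cY}$ in dimension $j$.

Take the tower $\cZ_a\rightarrow\cdots\rightarrow\cZ_0$ that
Lemma \ref{tower} attaches to $\cX'$. Choose a vector bundle $E$ on $\cZ_0$
on which all stabilizers act faithfully. The stack $\cZ_0$ is generically a
scheme, so the flag bundle of $E$ has a rational section. Take the closure of
this section and resolve its singularities equivariantly. This gives a
projective birational map $\cY_0\rightarrow\cZ_0$, with $\cY_0$ smooth, such
that $E$ has a complete flag on $\cY_0$.

The stabilizers are finite and the characteristic is 0, so they act
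faithfully on the associated sum of line bundles. Hence $\cY_0$ is a quotient
by $\Gm^n$. Each of its residual gerbes has the form $[O/\Gm^n]$, where $O$
is a torsor under a split torus. Such a torsor has a rational point, so
Step 1 applies to $\cY_0$.

Let $\cY=\cZ_a\times_{\cZ_0}\cY_0$, and put $e=p^a$. The map
$\cY\rightarrow\cY_0$ is a tower of $a$ elementary gerbes between smooth
stacks. The stabilizers of $\cY_0$ have orders dividing $N/e$. Put
$i'=\dim\cY-j$, so that $i'\le i$. If $i'\le0$ the kernel is zero. Otherwise,
let $\pi^!_{\cY}\beta=0$. By (\ref{gerbemap}) and
Proposition \ref{gerbe}(2) we have $e^{3i'}\pi^!_{\cY_0}\beta=0$. By Step 1,
$\beta$ is killed by $e^{3i'}(N/e)^{i'}$, which divides $N^{3i}$. This proves
the claim.

\medskip

{\em Step 3. Descent.}
By Step 2 and Noetherian induction, $\cX$ has a finite partition into
locally closed integral substacks $\cU_s$ with the following property. The
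closure of $\cU_s$ has a cover $\cY_s$ as in Step 2, whose restriction
$\cY_s^0\rightarrow\cU_s$ is finite \'etale of degree $\delta_s$ prime to
$p$. Let $g:\cY=\coprod\cY_s\rightarrow\cX$ be the resulting map. Let
$\cR\subset\cY\times_{\cX}\cY$ be the closure of the union of the stacks
$\cY\times_{\cX}\cY_s^0$. These stacks are quasi-finite over $\cY$, so
$\dim\cR\le d$. We show that
\begin{equation}\label{descent}
A_j(\cR)\stackrel{p_{1*}-p_{2*}}{\longrightarrow}A_j(\cY)
\stackrel{g_*}{\longrightarrow}A_j(\cX)
\end{equation}
is exact (cf. \cite{Ki}).

Pass to mixed spaces, keeping the same letters. Let $V$ be a subvariety of
$\cX$ with generic point in $\cU_s$. Define $\sigma[V]$ to be
$\delta_s^{-1}$ times the closure of the inverse image of $V$ in $\cY_s^0$.
Then $g_*\sigma$ is the identity on cycles. Let $W$ be a subvariety of $\cY$
whose generic point lies over $\cU_s$. The closure of
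$W\times_{\cX}\cY_s^0$ is a cycle on $\cR$, and its two pushforwards are
$\delta_s[W]$ and $\delta_s\sigma g_*[W]$. So for every cycle $w$ on $\cY$,
the cycle $w-\sigma g_*w$ is in the image of $p_{1*}-p_{2*}$.

Now suppose that $g_*w$ is a combination of divisors of rational functions
on subvarieties $V$. Pull these functions back to the components of the
$\sigma[V]$, divide their divisors by the $\delta_s$, and subtract the same
combination from $w$. This does not change the class of $w$, and it makes
$g_*w$ zero as a cycle. Hence (\ref{descent}) is exact.

Use bars for the maps induced on coarse spaces. Each integral substack
$\cW\subset\cX$ is the image of an integral substack of $\cY$, under a map
whose degree is prime to $p$. The degree of the map of coarse spaces divides
this degree, because $g$ is representable. So $\bar g_*$ is onto.

Let $\beta\in A_j(M)$ satisfy $\pi^!\beta=0$, and write
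$\beta=\bar g_*\beta'$. By (\ref{descent}),
$\pi^!_{\cY}\beta'=(p_{1*}-p_{2*})\xi$ for some $\xi\in A_j(\cR)$. The
stabilizers of $\cR$ have orders dividing $N$. By part (1) of the theorem,
$N^{i+1}\xi=\pi^!_{\cR}\xi'$ for some $\xi'$. Then
$$N^{i+1}\beta'-(\bar p_{1*}-\bar p_{2*})\xi'$$
is in the kernel of $\pi^!_{\cY}$, so it is killed by $N^{3i}$. Applying
$\bar g_*$ gives $N^{4i+1}\beta=0$.
\endproof

\subsection{Sharpness}\label{examples}
Let $k$ be algebraically closed. Let $a_0,\ldots,a_d$ be positive integers
such that $a_{n+1}$ divides $a_n$ for all $n$. Let $\Gm$ act on
$\A^{d+1}-0$ with these weights, and let $\cX$ be the quotient stack. Then
$e_j=a_j$ for $0\le j\le d$, and
$$A^*(\cX)=\Z[t]/(a_0\cdots a_d\,t^{d+1}).$$
The coarse space $M$ is a toric variety. So $A_j(M)$ is generated by the
coordinate subspaces $W_J$, where $J$ is the set of the $j+1$ coordinates
that do not vanish. We have
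$$\pi^![W_J]=a_{\max J}\prod_{n\notin J}a_n\cdot t^{d-j}.$$
The coefficient is a product of $d-j+1$ weights with distinct indices. It is
therefore a multiple of $a_j\cdots a_d$, and it equals this number for
$J=\{0,\ldots,j\}$. Hence the cokernel of $\pi^!$ is cyclic of order
$e_j\cdots e_d$ for every $0\le j\le d$. The class $t^d$ has degree
$1/(e_0\cdots e_d)$, so Corollary \ref{denoms}(1) is sharp as well.

For the kernel, fix $1\le i\le d$ and put $b=a_{d-i+1}\cdots a_d$. Let $Y$ be
the complement of a smooth plane curve of degree $b$, and let $y$ generate
$A^1(Y)=\Z/b$. The stack $\cX\times Y$ is a quotient by $\Gm$, so its
residual gerbes are neutral. In codimension $i$, the second bound of
Theorem \ref{main}(2) for this stack is $b$.

Choose $W=W_J$ of codimension $i-1$ with $\pi^![W]=bt^{i-1}$. Then $[W]$
generates an infinite cyclic direct summand of $A_*(M)$. By \cite{FMSS},
$A_*(M\times Y)=A_*(M)\otimes A_*(Y)$, so $[W]\times y$ has order $b$. Its
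image under $\pi^!$ is $t^{i-1}\times by=0$. Thus the bound is attained. If
all the weights equal $N$, the kernel contains an element of order $N^i$.

\section{Appendix}
We give here the proof of Proposition \ref{split}, followed by the lemma on
stabilizers that was used in Section \ref{quotients}.

\subsection{Splitting varieties}
Proof of Proposition \ref{split}. We treat the two parts together, taking
$n=0$ for part (1) and $n=m-1$ for part (2). In part (2) we may assume that
$\mu_p\subset K$. Indeed, regarding a $K(\mu_p)$-variety as a $K$-variety
multiplies its class by $[K(\mu_p):K]$, which is prime to $p$.

Let $\Gamma=\mu_p^n$. Let $\Lambda$ be its character group, with the
standard basis $\chi_1,\ldots,\chi_n$, and let $\Lambda_l$ be the span of
$\chi_1,\ldots,\chi_l$. Put $B_s=(\A^s-0)^n/\Gamma$. Write $a_\chi$ for the
first Chern class of the line bundle on $B_s$ defined by $\chi$, and put
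$a_l=a_{\chi_l}$. Each factor of $B_s$ is the complement of the zero section
in $\cO(-p)$ over $\P^{s-1}$. Hence
\begin{equation}\label{bgamma}
\Omega^*(B_s)=\LL[a_1,\ldots,a_n]/([p](a_l),\,a_l^s:\ 1\le l\le n).
\end{equation}
In particular this ring does not change under field extension.

Let $\nu$ be large and put $r=p^{m+\nu}$. Then $\alpha$ is the class of a
Severi-Brauer variety $Q$ of dimension $r-1$. Since $p\alpha=0$, the variety
$Q$ is the twist of $\P^{r-1}$ by a torsor under $GL_r/\mu_p$. Let
$Q^{\times\Gamma}$ be the product of copies of $Q$ indexed by $\Gamma$, on
which $\Gamma$ acts by permuting the factors.

For a subgroup $\Lambda'\subset\Lambda$ of index $p$, let
$\Gamma'\subset\Gamma$ be its annihilator, which has order $p$. Set
$$E_{\Lambda'}=\bigoplus_{C\in\Gamma/\Gamma'}\ \bigotimes_{\gamma\in C}
pr_\gamma^*\cO(1),\qquad
E_\Lambda=\bigoplus_{\gamma\in\Gamma}pr_\gamma^*\cO(p).$$
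These are $GL_r\times\Gamma$-equivariant bundles on
$(\P^{r-1})^{\times\Gamma}$, and the scalars $\mu_p\subset GL_r$ act
trivially on them. They therefore define $\Gamma$-equivariant bundles on
$Q^{\times\Gamma}$. Consider the equivariant class
$$z_\nu=c_{top}(E_\Lambda)^{p^\nu-1}\prod_{l=1}^n
\Bigl(\sum_{\Lambda'\supset\Lambda_{l-1}}c_{top}(E_{\Lambda'})\Bigr)^{p-1}.$$
Here and below, sums over $\Lambda'$ run over subgroups of index $p$. The
class $z_\nu$ lives on $T_s=Q^{\times\Gamma}\times^\Gamma(\A^s-0)^n$ for every
$s$. Let $w_\nu\in\varprojlim_s\Omega^*(B_s)$ be its pushforward along the
projective maps $T_s\rightarrow B_s$.

\begin{lemma}\label{residue}
Let $\nu$ be sufficiently large. If $n=0$, then
$\theta(w_\nu)\in p^{m-1}\Z_{(p)}^*$. If $n=m-1$, then the image of $w_\nu$
in $\Omega^*(B_q)$ does not lie in $I(m)\Omega^*(B_q)$.
\end{lemma}

Assume the lemma for the moment. If $n=0$, then $w_\nu$ is the class of a
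smooth complete intersection $Z\subset Q$ of $p^\nu-1$ divisors of degree
$p$. It has positive dimension, so it is connected. This proves part (1).

For part (2), call a smooth projective variety {\it admissible} if it is one
of those defining $I$. The index does not grow under specialization on a
smooth variety. So a smooth projective variety that maps to an admissible
one is admissible. Hence $I$ is the sum of the images of the pushforward maps
$\Omega^*(Z)\rightarrow\LL$, for $Z$ admissible. It follows that $I$ is a
homogeneous ideal. By the Riemann-Roch formula it is stable under the
Landweber-Novikov operations.

Write $z_\nu$ as a combination of classes of projective maps
$Z\rightarrow T_q$ from smooth varieties. By Lemma \ref{residue}, one of the
classes $[Z\rightarrow B_q]$ is non-zero modulo $I(m)$. This $Z$ has an
\'etale cover of degree $p^{m-1}$ that maps to $Q$, so the index of
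$\alpha_{K(Z)}$ divides $p^{m-1}$.

Compactify $B_q$ by a product $\bar B$ of $\P^1$-bundles over $\P^{q-1}$.
Extend $Z\rightarrow B_q$ to a map $\bar Z\rightarrow\bar B$, where $\bar Z$
is a smooth projective compactification of $Z$. Then $\bar Z$ is admissible,
and $[\bar Z\rightarrow\bar B]$ is non-zero modulo $I(m)$. By the projective
bundle formula, $\Omega^*(\bar B)$ is a free $\LL$-module on which the
intersection pairing is perfect. So there is a class on $\bar B$ whose
pullback to $\bar Z$ has pushforward outside $I(m)$. This shows that
$I\not\subset I(m)$.

Take a non-zero homogeneous element of $(I+I(m))/I(m)$ of least dimension. It
is killed by all Landweber-Novikov operations of positive degree. By
Landweber's theorem \cite{La}, the elements of $\LL/I(m)$ with this property
form the subring $\F_p[v_m]$. So our element is a non-zero scalar times a
power of $v_m$. This proves part (2).
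\endproof

Proof of Lemma \ref{residue}. From now on the formal group law is the Honda
law. Put
$$S=\Z_p[[a_1,\ldots,a_n]]/([p](a_1),\ldots,[p](a_n)).$$
This is a free $\Z_p$-module of rank $q^n$, and
$S/pS=\F_p[a_1,\ldots,a_n]/(a_1^q,\ldots,a_n^q)$. The zeros of $[p](t)$ in the
open unit disc of $\overline{\Q}_p$ are simple, and they form a group
$F[p]\cong\F_p^m$. Thus $S$ embeds in the ring of functions on $F[p]^n$. We
use $\theta$ to regard $w_\nu$ and the $a_\chi$ as elements of $S$.

For any subgroup $\Lambda'\subset\Lambda$ put
$\phi_{\Lambda'}(t)=\prod_{\chi\in\Lambda'}(t+_Fa_\chi)$. Set
$$\phi=\phi_\Lambda,\qquad
g(t)=\prod_{l=1}^n\Bigl(\sum_{\Lambda'\supset\Lambda_{l-1}}
\phi_{\Lambda'}(t)\Bigr)^{p-1},\qquad
\sigma=\sum_{\chi\in\Lambda}g(a_\chi).$$

\medskip

{\em Step 1. At a point of $F[p]^n$ whose coordinates are linearly
independent, $w_\nu$ tends to $p^{m-1-n}\sigma$ as $\nu\rightarrow\infty$.}

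At such a point the $a_\chi$ are distinct, and they form a subgroup of
$F[p]$. Put $b=\phi'(0)=\prod_{\chi\ne0}a_\chi$, which is non-zero.

By (\ref{bgamma}) we may compute $w_\nu$ with $Q=\P^{r-1}$ and $K={\bf C}$.
The limit of the rings (\ref{bgamma}) is then the complex cobordism of
$B\Gamma$. So we may use the fixed point formula in complex cobordism
(\cite{tD}, \cite{Qu}), which holds once the $a_\chi$ with $\chi\ne0$ are
inverted.

The fixed locus is the diagonal $\P^{r-1}$; let $t=c_1(\cO(1))$ on it. Its
normal bundle is $\bigoplus_{\chi\ne0}T_{\P^{r-1}}\otimes\chi$. By the Euler
sequence, the top Chern class of this bundle is
$b^{-1}\prod_{\chi\ne0}(t+_Fa_\chi)^r$. The bundle $E_{\Lambda'}$ restricts to
$\bigoplus_{\chi\in\Lambda'}\cO(p)\otimes\chi$, whose top Chern class is
$\phi_{\Lambda'}([p](t))$, and likewise for $E_\Lambda$. The pushforward to a
point of a class $\xi(t)$ on $\P^{r-1}$ is $\Res_{t=0}\xi(t)\omega/t^r$. Here
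$\omega=\sum_a[\P^a]t^a\,dt$ is the invariant differential of the formal
group. Altogether,
$$w_\nu=\Res_{t=0}\ \frac{b\,g([p](t))\,\phi([p](t))^{p^\nu-1}}
{\phi(t)^r}\,\omega.$$

Let $\cO$ be the ring of integers of $\Q_p(F[p])$, and let ${\cal E}$ be the
$p$-adic completion of $\cO((t))$. For a form with coefficient in ${\cal E}$,
let $\oint$ denote the coefficient of $dt/t$. This functional is $p$-adically
continuous. Suppose that $g_1,g_2\in\cO[[t]]$, and that $g_2$ is non-zero
modulo the maximal ideal of $\cO$. By Weierstrass preparation,
$\oint g_1\,dt/g_2$ is then the sum of the residues of this form in the open
unit disc.

The form displayed above is invariant under translation by the $a_\chi$, and
it has no poles outside these $p^n$ points. Since $r=qp^\nu$, we get
$$p^nw_\nu=\oint\frac{b\,g([p](t))}{\phi([p](t))}
\left(\frac{\phi([p](t))}{\phi(t)^q}\right)^{p^\nu}\omega.$$
Both $\phi([p](t))$ and $\phi(t)^q$ are congruent to $t^{qp^n}$ modulo the
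maximal ideal of $\cO$. So the last factor tends to 1 in ${\cal E}$. We have
$[p]^*\omega=p\omega$, and $[p]$ is an \'etale map of degree $q$ from the disc
to itself. Therefore
$$\lim_{\nu\rightarrow\infty}p^nw_\nu
=\frac1p\oint[p]^*\Bigl(\frac{b\,g\,\omega}{\phi}\Bigr)
=\frac qp\oint\frac{b\,g\,\omega}{\phi}=\frac qp\,\sigma.$$
The last equality holds because, by translation invariance, $\omega/\phi$ has
a simple pole with residue $1/b$ at every $a_\chi$. This completes Step 1.
For $n=0$ we have $\sigma=1$, and the first assertion of the lemma follows.

\medskip

{\em Step 2. Reduction to a statement about polynomials.}
Now let $n=m-1$. It is enough to show that $w_\nu\notin pS$. Put
$$\Delta=\prod_{l=1}^nV_l,\qquad V_l=\phi_{\Lambda_{l-1}}(a_l).$$
The function $\Delta$ vanishes at every point of $F[p]^n$ whose coordinates
are linearly dependent. By Step 1, $\Delta w_\nu$ tends to $\Delta\sigma$ at
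all points of $F[p]^n$, and hence in $S$. So it is enough to show that
$\Delta\sigma$ is non-zero in
$\F_p[a_1,\ldots,a_n]/(a_1^q,\ldots,a_n^q)$.

The element $\Delta\sigma$ is a sum of products of classes $a_\chi$, and all
these products have the same number of factors. Its homogeneous part of that
degree is found by replacing each $a_\chi$ by its linear term. We may
therefore compute with the additive law, in $\F_p[a_1,\ldots,a_n]$.

\medskip

{\em Step 3. The additive computation.}
Each $\phi_{\Lambda'}$ is now an additive polynomial. We claim that
\begin{equation}\label{dickson}
\sum_{\Lambda'\supset\Lambda_{l-1}}\phi_{\Lambda'}(t)
=\phi_{\Lambda_{l-1}}(t)^{p^{n-l}}.
\end{equation}
First let $l=1$. The number of hyperplanes in $\Lambda$ is 1 modulo $p$, so
the left side is monic of degree $p^{n-1}$. It has no constant term. Its other
coefficients are $GL_n(\F_p)$-invariants of positive degree less than
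$p^{n-1}$. By Dickson's theorem \cite{Di}, a non-zero invariant of positive
degree has degree at least $p^n-p^{n-1}$, so these coefficients vanish. For
general $l$, apply this case in $n-l+1$ variables, and substitute the values
of $\phi_{\Lambda_{l-1}}$ at $t,a_l,\ldots,a_n$. This proves (\ref{dickson}).

It follows that
$$\sigma=\sum_{c\in\F_p^n}\ \prod_{l=1}^n\Bigl(\sum_{l'\ge l}c_{l'}\,
\phi_{\Lambda_{l-1}}(a_{l'})^{p^{n-l}}\Bigr)^{p-1}.$$
The summand is a form of degree $n(p-1)$ in $c$. So the sum is $(-1)^n$ times
its coefficient of $(c_1\cdots c_n)^{p-1}$. The $l$-th factor involves only
$c_l,\ldots,c_n$, and we obtain
$$\Delta\sigma=(-1)^n\prod_{l=1}^nV_l^{\,1+(p-1)p^{n-l}}.$$
In the lexicographic order with $a_n>\cdots>a_1$, the leading monomial of
$V_l$ is $a_l^{p^{l-1}}$. Thus $a_l$ occurs in the leading monomial of
$\Delta\sigma$ with exponent
$$p^{l-1}+(p-1)p^{n-1}\le p^n<q.$$
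Hence $\Delta\sigma\notin(a_1^q,\ldots,a_n^q)$.
\endproof

\subsection{Generic stabilizers}
\begin{lemma}\label{tower}
Let $\cX$ be an integral quotient stack and let $p$ be a prime. There are
integral quotient stacks and elementary gerbes
$$\cZ_a\rightarrow\cZ_{a-1}\rightarrow\cdots\rightarrow\cZ_0$$
such that $\cZ_0$ has trivial generic stabilizer, together with a finite
representable surjection $\cZ_a\rightarrow\cX$ of degree prime to $p$.
\end{lemma}
Proof. Let $\Pi$ be the \'etale fundamental group of the generic residual
gerbe of $\cX$. It is an extension of the absolute Galois group of $k(M)$ by
the geometric generic stabilizer $\Sigma$. Choose an open normal subgroup
$\Pi_0\subset\Pi$ that meets $\Sigma$ trivially and acts trivially on $\mu_p$.
Then $\Pi_0$ centralizes $\Sigma$. Let $\Pi'$ be the inverse image of a Sylow
$p$-subgroup of $\Pi/\Pi_0$.

The group $\Sigma'=\Sigma\cap\Pi'$ is a $p$-group, say of order $p^a$, and
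$\Pi'$ acts on it through a $p$-group. So $\Sigma'$ has a $\Pi'$-stable
filtration whose quotients have order $p$ and trivial action. The group $\Pi'$
also acts trivially on $\mu_p$. Let $\cZ_a$ be the normalization of $\cX$ in
the cover of the generic gerbe defined by $\Pi'$. Its degree over $\cX$ is
prime to $p$, and its generic stabilizer is $\Sigma'$.

If $a>0$, a generator of the smallest non-trivial term of the filtration is a
generic section of the inertia stack of $\cZ_a$. The inertia is finite and
$\cZ_a$ is normal, so this section extends over $\cZ_a$. The inertia is also
unramified, so the section has order $p$ at every point. We have thus embedded
$\mu_p$ in the automorphism group of every object of $\cZ_a$, compatibly with
all morphisms.

Choose a vector bundle on $\cZ_a$ on which the stabilizers act faithfully, and
split it into weight spaces $E_w$ for $\mu_p$. The fiber product $Z$ of the
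frame bundles of the $E_w$ is an algebraic space. We have $\cZ_a=[Z/G']$, where
$G'=\prod_wGL({\rm rk}\,E_w)$. The weights embed $\mu_p$ in the center of $G'$,
and this subgroup acts trivially on $Z$. Set $\cZ_{a-1}=[Z/(G'/\mu_p)]$. This
stack is normal and integral, and the fundamental group of its generic gerbe is
$\Pi'/\mu_p$. We may therefore repeat the construction with the next term of the
filtration.
\endproof

\end{document}
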